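\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{Conjugate fission: when can a data point be split\\ inside its own family?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be one draw from an exponential family. Can we release an informative, randomized version of $X$ such that, given the release, $X$ still follows the same family? The conjugate prior reversal theorem of \citet{leiner} says yes, provided a suitable likelihood can be found. We replace that hypothesis by a necessary and sufficient condition, valid for every exponential family. For families with at most two parameters, for discrete families, and for analytic families given by elementary formulas, the condition is geometric: the sufficient statistic must take its values among the extreme points of its convex support. In particular, a density proportional to $\exp\{\theta_1x-\theta_2A(x)\}$ on an interval can be split in this way for every strictly convex $A$. We also show that the geometric condition is not sufficient in general. For each $k\ge2$ there is a strictly convex function of $k$ variables whose family admits no such split. Thus two is the largest number of parameters for which the geometric condition is always sufficient.
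\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Data fission \citep{leiner} turns one observation $X$ into a pair $(f(X),g(X))$. The analyst explores $f(X)$ freely, and then draws conclusions from the conditional law of $g(X)$ given $f(X)$. This is easiest when the conditional law belongs to the model one started with. For instance, let $X$ be binary with log-odds $\theta$, and release a copy of $X$ that has been flipped with probability $p$. Given the release, $X$ is binary with log-odds $\theta\pm\log\{(1-p)/p\}$. Whatever was done with the copy, inference on $\theta$ needs only a known offset.

Which other models allow this? The main theorem of \citet[Theorem~1]{leiner}, called \emph{conjugate prior reversal}, gives a sufficient condition. It concerns densities $H(\theta_1,\theta_2)\exp\{\theta_1\cdot x-\theta_2\cdot A(x)\}$, and assumes that there are $h\ge0$, $T$ and $\theta_3$ with
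\begin{equation}\label{eq:old}
\int h(z)\exp\{x\cdot T(z)-\theta_3\cdot A(x)\}\,dz=1\qquad\text{for all }x .
\end{equation}
If $Z$ is drawn from the integrand at $x=X$, then $X\mid Z$ is in the family, with parameter $(\theta_1+T(Z),\theta_2+\theta_3)$. The hypothesis asks that $\exp\{\theta_3\cdot A\}$ be a Laplace transform, which is restrictive. Among the functions $A(x)=|x|^p$ on the real line it has a nontrivial solution only for $p=2$. The theorem does not say whether the other cases fail because of the model or because of the method.

We settle this question. The conclusion of the theorem survives if $\theta_3$ is allowed to depend on $z$, and every randomization that preserves the family has this more general form. Our results on such \emph{conjugate fissions} are as follows.
\begin{enumerate}
\item We characterize the exponential families that admit one, with no regularity assumption (Theorem~\ref{thm:main}(a)).
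\item For all families with at most two parameters, all discrete families, and a broad analytic class, the characterization says that the sufficient statistic is in convex position (Theorem~\ref{thm:main}(b,c)). For $A(x)=|x|^p$, a nontrivial conjugate fission exists exactly when $p>1$.
\item It is natural to conjecture that convex position always suffices. This is false as soon as there are three parameters, even for a Lebesgue density with a strictly convex $A$ (Theorem~\ref{thm:counter}).
\end{enumerate}

\subsection{An application: post-selection inference with offsets}

Suppose that $Y_1,\dots,Y_n$ are independent draws from an exponential family, with natural parameters $\theta_i$ that are linear in fixed covariates. A conjugate fission supplies vectors $Z_1,\dots,Z_n$, drawn separately from each response, such that the responses are conditionally independent with natural parameters $\theta_i+Z_i$. One may therefore proceed in three steps.
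\begin{enumerate}
\item Draw $Z_i$ given $Y_i$ for each $i$.
\item Use $Z_1,\dots,Z_n$ in any way to choose hypotheses about the regression coefficients.
\item Fit the original model to $Y_1,\dots,Y_n$ with offsets $Z_1,\dots,Z_n$.
\end{enumerate}
Any test that is valid for the original model with known offsets is valid conditionally on the selection. \citet{discussion} pointed this out for logistic regression, and asked whether other conditional laws arising in data fission are simpler than they appear. Theorem~\ref{thm:main} determines the response families for which the three steps can be carried out.

\subsection{Related work on data fission and thinning}

Randomized responses for selective inference go back to \citet{tian} and \citet{rasines}. \citet{leiner} distinguish splits into independent pieces, their property (P1), from splits with a known marginal and a known conditional law, their property (P2).

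Later work has clarified (P1), also called data thinning. \citet{thinning} treat convolution-closed families. \citet{generalized} show that sufficiency is the underlying principle, and that thinning a full-rank natural exponential family amounts to writing its base measure as a convolution. \citet{gaussians} rule out thinning for one multivariate Gaussian with unknown covariance. For (P2), the literature provides constructions for particular families; see \citet{discussion} and the review by \citet{review}. We know of no earlier converse to conjugate prior reversal. The theory of \citet{dy} runs in the opposite direction, from a likelihood to a prior.

Several ideas in the proofs come from elsewhere. A conjugate fission writes a measure as a mixture of its own tilts, as stochastic localization does for quadratic tilts \citep{eldan}. Our criterion is an analogue, for exponentials, of maximality in the Choquet order \citep{phelps}. Filling a fixed fraction of a remainder at each step is the scheme used to construct inner functions in the ball \citep{aleksandrov,low}. Lemma~\ref{lem:atom} is a version of a classical fact about the boundary of an exponential family \citep[Chapter~9]{bn}. Our counterexample uses many thin triangles with a common vertex, in the spirit of the classical counterexamples on differentiation of integrals \citep{guzman}.

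\paragraph{Outline of the paper.}
Section~\ref{sec:tech} states the main theorem, gives examples, and compares conjugate fission with thinning. Section~\ref{sec:counter} states the counterexample, and Section~\ref{sec:conc} concludes. The proofs are collected in Appendix~\ref{sec:proofs}.

\section{Techniques to accomplish conjugate fission}\label{sec:tech}

Throughout, $X$ has density
\begin{equation}\label{eq:family}
p(x\mid\theta)=H(\theta)\exp\{\theta\cdot S(x)\},\qquad\theta\in\Theta\subseteq\R^d,
\end{equation}
with respect to a $\sigma$-finite measure $m$. Here $\Theta\ne\emptyset$ is the natural parameter space. We assume that the family is minimal, meaning that $S$ is not $m$-almost everywhere confined to an affine hyperplane. Fix $\theta_0\in\Theta$, let $\mu$ be the law of $S(X)$ under $\theta_0$, and let $C$ be the closed convex hull of $\supp\mu$. Neither $C$ nor the null sets of $\mu$ depend on $\theta_0$.

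\subsection{Achieving (P2) without leaving the family}

\begin{definition}
A \emph{conjugate fission} is a measure $\nu$ on $\R^d$ such that
\begin{equation}\label{eq:fission}
\int e^{z\cdot S(x)}\,\nu(dz)=1\qquad\text{for $m$-almost every }x .
\end{equation}
To use it, draw $Z$ from $e^{z\cdot S(X)}\nu(dz)$, and set $f(X)=Z$ and $g(X)=X$. Its \emph{span} is the linear span of $\supp\nu$. It is \emph{trivial} if the span is $\{0\}$, and \emph{full} if the span is $\R^d$.
\end{definition}

Condition \eqref{eq:old} is the case in which $S=(x,-A(x))$ and the second block of $z$ is constant. The next lemma shows that the conclusion of conjugate prior reversal carries over, and that the definition misses nothing.

\begin{lemma}\label{lem:basic}
Under a conjugate fission, $Z$ has density $H(\theta)/H(\theta+z)$ with respect to $\nu$, and $X$ given $Z=z$ has density $p(\cdot\mid\theta+z)$. Conversely, let $W$ be any randomization of $X$ with values in a standard Borel space. If, under $\theta_0$, the conditional density of $X$ given $W$ is $p(\cdot\mid\theta_0+z(W))$, then $z(W)$ is generated by a conjugate fission.
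\end{lemma}

A fission with span $V$ is the same thing as a full fission for the orthogonal projection of $S$ onto $V$. It therefore suffices to decide when a full one exists. For a finite measure $\lambda$ on $C$, put
\[
L_\lambda(z)=\int e^{z\cdot s}\,\lambda(ds),\qquad
\B=\{z\in\R^d: z\cdot s\to-\infty\text{ as }|s|\to\infty\text{ in }C\}.
\]
If $C$ is compact, then $\B=\R^d$.

\begin{definition}
The statistic $S$ is in \emph{convex position} if $\mu(\ext C)=1$, where $\ext C$ is the set of extreme points of $C$. The measure $\mu$ is \emph{rigid} if every finite measure $\lambda$ on $C$ with $L_\lambda\ge L_\mu$ on $\B$ satisfies $\lambda\ge\mu$.
\end{definition}

\begin{theorem}\label{thm:main}
Consider any minimal exponential family \eqref{eq:family}.
\begin{enumerate}
\item[(a)] A full conjugate fission exists if and only if $\mu$ is rigid. When one exists, it can be chosen so that $Z$ takes countably many values.
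\item[(b)] If a full conjugate fission exists, then $S$ is in convex position.
\item[(c)] Conversely, convex position implies that a full conjugate fission exists in each of the following cases.
\begin{enumerate}
\item[(i)] $d\le2$.
\item[(ii)] $S$ takes countably many values.
\item[(iii)] The sample space is a connected open set $U\subseteq\R^k$, the measure $m$ has a positive Lebesgue density, and $S:U\to\R^d$ is real analytic and definable in an o-minimal expansion of the real field.
\item[(iv)] The sample space is an open convex set $U\subseteq\R^k$, the measure $m$ has a Lebesgue density, and $S=(x,-A(x))$, where $A:U\to\R$ is convex and its Alexandrov Hessian is nonsingular almost everywhere. Here convex position is automatic.
\end{enumerate}
\end{enumerate}
\end{theorem}

The definability in (iii) holds whenever $U$ and $S$ are described by finitely many formulas and inequalities built from arithmetic operations, $\exp$ and $\log$ \citep{wilkie}. Each of (i)--(iii) passes to projections of $S$. In these cases, then, \emph{a nontrivial conjugate fission exists if and only if some nonzero linear image of $S$ is in convex position}.

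\begin{remark}[Sampling]
The measure $\nu$ is built from a sequence of finite blocks, each of which approximately solves a linear program in the coefficients of a sum of exponentials. To sample $Z$ exactly, draw a uniform variable and add up the weights $e^{z\cdot S(X)}\nu(\{z\})$, block by block, until they exceed it. Under $\theta_0$, more than $n+1$ blocks are needed with probability at most $2^{-n}$. Under every $\theta$, finitely many suffice almost surely.
\end{remark}

Any full fission can be tuned continuously between revealing nothing and revealing everything. Write $\I$ for Fisher information.

\begin{proposition}[Trading off information]\label{prop:tune}
Let $\nu$ be a full conjugate fission. For $\tau>0$, the measure $\nu_\tau=e^{-\tau}\sum_{n\ge0}\tau^n\nu^{*n}/n!$ is a full conjugate fission. Let $Z_\tau$ be its output. At each interior point $\theta$ of $\Theta$, the matrix $\I_{Z_\tau}(\theta)$ is continuous and nondecreasing in $\tau$. It tends to $0$ as $\tau\to0$, and to $\I_X(\theta)$ as $\tau\to\infty$.
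\end{proposition}

\subsection{Example decompositions}

\begin{itemize}
\item \textbf{One natural parameter.} If $d=1$, a nontrivial conjugate fission exists exactly when $S$ takes two values. This explains the special role of logistic regression. Poisson thinning is no exception, because it replaces the response $X$ by $X-Z$.

\item \textbf{Scalar $x$ and scalar $A$.} Let $m$ have a positive density on an open interval, and let $S=(x,-A(x))$ with $A$ continuous and not affine. A nontrivial conjugate fission exists if and only if $A$ is strictly convex or strictly concave. Sufficiency is case (i). For necessity, no nonzero linear image of $S$ is two-valued, so the fission is full. The connected graph then lies in $\partial C$, hence in its upper or its lower part, and it contains no segment.

\item \textbf{Powers.} For $A(x)=|x|^p$ on $\R$ with $p>0$, the preceding criterion gives $p>1$. By contrast, \eqref{eq:old} with $\theta_3\ne0$ makes $\exp\{\theta_3|x|^p\}$ a Laplace transform that is finite on $\R$, hence entire. So $p$ is an even integer. The theorem of \citet{marcinkiewicz}, that a characteristic function $e^{P}$ with $P$ a polynomial has $\deg P\le2$, then gives $p=2$. If $\theta_3=0$, then \eqref{eq:old} forces $T(Z)=0$.

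\item \textbf{Vector $x$.} Case (iv) covers every analytic, strictly convex $A$. Indeed, $\nabla A$ is injective, so its image is open. By Sard's theorem the analytic function $\det\nabla^2A$ is not identically zero, so its zeros form a null set.

\item \textbf{Finitely many values.} Suppose that $S$ takes the values $s_1,\dots,s_N$, all of them vertices of $C$. Choose vectors $z_j$ spanning $\R^d$ such that $z_j\cdot s$ is maximized on $C$ only at $s_j$. Put $R_{ij}=e^{z_j\cdot(s_i-s_j)}$ for $i\ne j$ and $R_{ii}=0$, and scale up the $z_j$ until the row sums of $R$ are below $1/2$. The Neumann series shows that $c=(I+R)^{-1}\mathbf 1$ has positive entries. Then $\nu=\sum_jc_je^{-z_j\cdot s_j}\delta_{z_j}$ is an explicit full fission.

\item \textbf{A statistic with a density.} If $\mu$ has a Lebesgue density on $\R^d$, only the trivial fission exists. Every projection of $\mu$ has a density too, and the boundary of a convex set is null.
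\end{itemize}

\subsection{Relationship between data thinning and conjugate fission}

When independent pieces are available, they are usually preferable \citep{discussion}. For the two-parameter families with a strictly convex curve of statistics, they are never available.

\begin{proposition}\label{prop:thin}
Suppose that $d=2$, that $\Theta$ has interior points, and that $S$ takes values in the graph of a strictly convex or strictly concave function on an interval. Let $(Y_1,Y_2)$ be drawn given $X$ without knowledge of $\theta$. If $X$ is a function of $(Y_1,Y_2)$, and $Y_1,Y_2$ are independent under every $\theta$, then one of them has a law that does not depend on $\theta$.
\end{proposition}

This covers the gamma, beta and inverse Gaussian families with both parameters unknown. The gamma case is listed as not yet considered in Table~1 of \citet{discussion}. It also covers $A(x)=|x|^p$ with $p>1$. For $p\neq2$, that family can be split neither by thinning nor by \eqref{eq:old}, but it can by Theorem~\ref{thm:main}.

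\section{Convex position is not always enough}\label{sec:counter}

In one variable, any strictly convex $A$ admits a conjugate fission. The corresponding statement is false in every higher dimension.

\begin{theorem}\label{thm:counter}
For every $k\ge2$ there are a compact convex set $D\subset\R^k$ with nonempty interior and a continuous, strictly convex $A:D\to\R$ with the following property. The family of Lebesgue densities
\[
H(\theta_1,\theta_2)\exp\{\theta_1\cdot x-\theta_2A(x)\},\qquad x\in D,
\]
has its statistic in convex position, but its only conjugate fission is the trivial one.
\end{theorem}

Hence the bound $d\le2$ in case (i) is sharp, the regularity in (iii) cannot be dropped, and the Hessian condition in (iv) cannot be replaced by strict convexity.

The reason dimension matters is that a vertex of a convex polygon meets two edges, whereas a vertex of a convex surface can meet any number of faces. We build $A$ from nested fans of thin triangles. A sharply peaked exponential tilt sees only a few triangles of a fan, so a small atom at the shared vertex outweighs them. Repeating this at all scales gives a purely atomic measure whose Laplace transform dominates that of Lebesgue measure on a set of positive area. This violates rigidity.

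\section{Conclusion}\label{sec:conc}

The hypothesis of conjugate prior reversal can be replaced by an exact criterion. For the usual families the criterion is convex position of the sufficient statistic, and for general families it is strictly stronger. Two matters remain open. Our existence proof gives an iteration, so closed forms for $\nu$ in cases such as $A(x)=x^4$ would be useful in practice. Also, the function in Theorem~\ref{thm:counter} is not smooth, and we do not know whether an infinitely differentiable counterexample exists.

\appendix
\section{Proofs}\label{sec:proofs}

We use the following standard facts about closed convex sets \citep{rockafellar}. If $C$ has an extreme point, it contains no line. If $C$ contains a line, then $\B$ is empty. Otherwise
\[
\B=\{z:z\cdot v<0\text{ for every nonzero recession direction $v$ of }C\}
\]
is a nonempty open convex cone, and its closure $\overline\B$ is the polar of the recession cone. Finally, let $s_0\in C$, and suppose that $z\cdot(s_0-s)\ge c>0$ for all $s\in C$ with $|s-s_0|=\delta$. Convexity then gives
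\begin{equation}\label{eq:growth}
z\cdot(s_0-s)\ge c|s-s_0|/\delta\qquad\text{for }s\in C,\ |s-s_0|\ge\delta,
\end{equation}
so that $z\in\B$.

\subsection{Proof of Lemma~\ref{lem:basic}}

By \eqref{eq:fission}, $\nu$ is finite on compact sets. The joint density of $(X,Z)$ with respect to $m\otimes\nu$ is $H(\theta)e^{(\theta+z)\cdot S(x)}$. Integrating over $x$ shows that $\theta+z\in\Theta$ for $\nu$-almost every $z$, and gives both formulas.

For the converse, let $Q$ be the law of $W$ under $\theta_0$. The joint law of $(X,W)$ is $p(x\mid\theta_0+z(w))\,m(dx)\,Q(dw)$. So, for almost every $x$, the law of $W$ given $X=x$ is
\[
e^{z(w)\cdot S(x)}\,\frac{H(\theta_0+z(w))}{H(\theta_0)}\,Q(dw).
\]
Take $\nu$ to be the image of $H(\theta_0+z(w))H(\theta_0)^{-1}Q(dw)$ under $w\mapsto z(w)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(a) and (b)}\label{sec:ab}

\paragraph{A full fission implies convex position.}
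Let $\nu$ be full, and put $L(s)=\int e^{z\cdot s}\nu(dz)$. This function is convex and lower semicontinuous, and equals $1$ $\mu$-almost everywhere. So $\{L\le1\}$ is a closed convex set that contains $C$. Because $\supp\nu$ spans $\R^d$, the function $L$ is strictly convex on $C$. Hence the set $C_1=\{s\in C:L(s)=1\}$, which has full $\mu$-measure, consists of extreme points. This proves (b).

\paragraph{A full fission implies rigidity.}
By (b), $C$ contains no line. Since $L$ is bounded along every ray in $C$, we have $z\cdot v\le0$ for all $z\in\supp\nu$ and all recession directions $v$. Thus $\supp\nu\subseteq\overline\B$.

Suppose that $L_\lambda\ge L_\mu$ on $\B$. The inequality extends to $z\in\overline\B$, with the value $+\infty$ allowed. To see this, fix $z_*\in\B$, apply it at $z+\varepsilon z_*\in\B$, multiply by $\exp\{-\varepsilon\max_{s\in C}z_*\cdot s\}$, and let $\varepsilon\downarrow0$ by monotone convergence.

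Choose a closed ball $G$ such that the support of $\nu|_G$ spans $\R^d$. The function $\psi(s)=\int_Ge^{z\cdot s}\nu(dz)$ is smooth and strictly convex on $\R^d$, so $\nabla\psi$ is continuous and injective. For bounded continuous $\varphi\ge0$ on $\R^d$, define
\[
\Phi_n(s)=\int\varphi\Big(\frac1n\sum_{i=1}^nz_i\mathbf 1_G(z_i)\Big)e^{(z_1+\dots+z_n)\cdot s}\,\nu(dz_1)\cdots\nu(dz_n).
\]
The sum $z_1+\dots+z_n$ lies in $\overline\B$, so Tonelli's theorem gives $\int\Phi_n\,d\lambda\ge\int\Phi_n\,d\mu$. Also $0\le\Phi_n\le\|\varphi\|_\infty L^n$, so $\Phi_n\to0$ on $C\setminus C_1$. On $C_1$, the law of large numbers gives $\Phi_n(s)\to\varphi(\nabla\psi(s))$. By dominated convergence,
\[
\int\varphi\circ\nabla\psi\,d\lambda\ \ge\ \int_{C_1}\varphi\circ\nabla\psi\,d\lambda\ \ge\ \int\varphi\circ\nabla\psi\,d\mu .
\]
So the image of $\lambda$ under $\nabla\psi$ is at least that of $\mu$. By injectivity, $\lambda(K)\ge\mu(K)$ for every compact $K$, and hence $\lambda\ge\mu$.

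\paragraph{Rigidity implies a full fission.}
Taking $\lambda=0$ in the definition of rigidity shows that $\B\neq\emptyset$. Let $C^+$ be the one-point compactification of $C$, or $C$ itself if it is compact. Let $\mathcal G$ be the cone of finite sums $\sum_jc_je^{z_j\cdot s}$ with $c_j\ge0$ and $z_j\in\B$. These functions are continuous on $C^+$ and vanish at infinity. For continuous $r>0$ on $C^+$, set
\[
P(r)=\sup\Big\{\int g\,d\mu:\ g\in\mathcal G,\ g\le r\Big\}.
\]
We claim that $P(r)\ge\int r\,d\mu$.

The functional $P$ is concave and positively homogeneous on the open cone of strictly positive continuous functions, and $0\le P(r)\le\|r\|_\infty$. By the Hahn--Banach theorem it has a continuous linear supergradient $\Gamma$ at $r$. Homogeneity gives $\Gamma(r)=P(r)$, and hence $\Gamma\ge P\ge0$ on the whole cone. Thus $\Gamma$ is integration against a finite positive measure on $C^+$. Let $\lambda$ be its restriction to $C$. For $z\in\B$ and $\varepsilon>0$,
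\[
\Gamma(e^{z\cdot s}+\varepsilon)\ge P(e^{z\cdot s}+\varepsilon)\ge L_\mu(z).
\]
Letting $\varepsilon\downarrow0$ gives $L_\lambda\ge L_\mu$ on $\B$. By rigidity $\lambda\ge\mu$, so $P(r)=\Gamma(r)\ge\int r\,d\mu$, as claimed.

Now choose linearly independent $z_1,\dots,z_d\in\B$, and $c>0$ so small that $g_0=c\sum_je^{z_j\cdot s}\le1/2$ on $C$. Put $r_0=1-g_0$. Given $r_n>0$, use the claim to choose $g_{n+1}\in\mathcal G$ with
\[
g_{n+1}\le r_n,\qquad\int g_{n+1}\,d\mu\ge\frac23\int r_n\,d\mu ,
\]
and put $r_{n+1}=r_n-\frac34g_{n+1}>0$. The sequence $r_n$ decreases, and $\int r_n\,d\mu\le2^{-n}$. Therefore
\[
g_0+\frac34\sum_{n\ge1}g_n=1\qquad\mu\text{-almost everywhere}.
\]
The coefficients of the exponentials on the left define a purely atomic measure $\nu$ that satisfies \eqref{eq:fission}. It is full because of the block $g_0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}

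Suppose that $S$ is in convex position but $\mu$ is not rigid. Take a measure $\lambda_0$ that violates rigidity, and let $\lambda_0-\mu=\lambda-\sigma$ be the Jordan decomposition. Then
\begin{equation}\label{eq:bad}
0\ne\sigma\le\mu,\qquad\lambda\perp\sigma,\qquad L_\lambda\ge L_\sigma\text{ on }\B .
\end{equation}
These relations persist if $\sigma$ is restricted to a set of positive $\sigma$-measure. We show that \eqref{eq:bad} is impossible in each case.

\subsubsection{Atoms: case (ii) and $d=1$}

\begin{lemma}\label{lem:atom}
Let $e$ be an extreme point of a closed convex set $C$, and let $\lambda$ be a finite measure on $C$. Then $\inf_{z\in\B}\int e^{z\cdot(s-e)}\lambda(ds)=\lambda(\{e\})$.
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. We prove $\le$ by induction on $\dim C$, writing $\B(C)$ for $\B$. The case $\dim C=0$ is trivial. Otherwise $e$ is on the relative boundary, so some functional $z_1$, not constant on $C$, is maximized on $C$ at $e$. The face $F$ on which it is maximized has smaller dimension, and has $e$ as an extreme point.

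Let $z\in\B(F)$. A unit recession direction $v$ of $C$ either has $z_1\cdot v<0$, or is a recession direction of $F$, in which case $z_1\cdot v=0$ and $z\cdot v<0$. By compactness, $z+tz_1\in\B(C)$ for all large $t$. By dominated convergence,
\[
\int_Ce^{(z+tz_1)\cdot(s-e)}\lambda(ds)\to\int_Fe^{z\cdot(s-e)}\lambda(ds)\qquad(t\to\infty).
\]
Now apply the induction hypothesis to $F$.
\end{proof}

An atom $e$ of $\sigma$ would be an extreme point, so \eqref{eq:bad} and the lemma would give $\sigma(\{e\})\le\lambda(\{e\})=0$. Thus $\sigma$ has no atoms. This settles (ii). It also settles $d=1$, where $C$ has at most two extreme points.

\subsubsection{The plane: case (i)}

Let $d=2$. Write $s=(x,y)$ and $\pi(s)=x$, and let $J$ be the interior of $\pi(C)$. At most four extreme points lie over the endpoints of $J$. After a reflection and a restriction, we may therefore assume that $\sigma$ is carried by the lower boundary of $C$ over $J$. This is the graph of a convex function $u$.

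The boundary of $C$ contains at most countably many maximal segments and rays, and $\sigma$ gives no mass to their endpoints. At any other extreme point, a supporting line meets $C$ only at that point. Choose a compact set $K$ of such points on the graph, with $\sigma(K)>0=\lambda(K)$. Restrict $\sigma$ to $K$, and choose an open set $O\supset K$ with $\lambda(O)<\sigma(K)$.

Let $\bar\sigma$ and $\bar\lambda$ be the images of $\sigma$ and $\lambda|_O$ under $\pi$. We use the differentiation theorem on the line: for $\bar\sigma$-almost every $x$, the ratio $\bar\lambda(I)/\bar\sigma(I)$ tends to the density of the absolutely continuous part of $\bar\lambda$ as a compact interval $I\ni x$ shrinks to $x$. The intervals need not be centred. Since $\bar\lambda(\R)<\bar\sigma(\R)$, there are $\rho<1$ and $s_0=(x_0,u(x_0))\in K$, with $x_0\in\supp\bar\sigma$, such that $\bar\lambda(I)\le\rho\bar\sigma(I)$ for all short intervals $I\ni x_0$.

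Let $z=(a,-1)$, where $a$ is a subgradient of $u$ at $x_0$, and set
\[
C_h=\{s\in C:z\cdot(s_0-s)\le h\}.
\]
By \eqref{eq:growth}, $z\in\B$, and the compact convex sets $C_h$ shrink to $s_0$ as $h\downarrow0$. So there is $h_0>0$ such that, for $0<h\le h_0$,
\[
\lambda(C_h)\le\bar\lambda(\pi(C_h))\le\rho\,\bar\sigma(\pi(C_h))=\rho\,\sigma(C_h).
\]
The equality holds because every point of the graph above $\pi(C_h)$ lies in $C_h$. Integrating against $te^{-th}\,dh$ gives
\[
\int e^{tz\cdot(s-s_0)}\,d\lambda\le\rho\int e^{tz\cdot(s-s_0)}\,d\sigma+\lambda(C)e^{-th_0}.
\]
With \eqref{eq:bad}, this yields $(1-\rho)\sigma(C_{h_0/2})e^{-th_0/2}\le\lambda(C)e^{-th_0}$ for all $t>0$. But $\sigma(C_{h_0/2})>0$, since $\pi(C_{h_0/2})$ is a neighbourhood of $x_0$. Letting $t\to\infty$ gives a contradiction.

\subsubsection{Curved families: cases (iii) and (iv)}

Call $s_0\in C$ \emph{round}, with normal $z$, if $z\cdot(s_0-s)\ge|s-s_0|^2$ for all $s\in C$ near $s_0$. By \eqref{eq:growth}, such a $z$ lies in $\B$, and $s_0$ is the only maximizer of $z\cdot s$ on $C$. In particular $s_0$ is extreme.

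\begin{lemma}\label{lem:round}
Suppose that $\sigma$ is carried by a set $N$. Suppose also that $\sigma$-almost every $s_0$ is round, with a normal $z$ for which $z\cdot(s_0-s)=O(|s-s_0|^2)$ as $s\to s_0$ in $N$. Then \eqref{eq:bad} is impossible.
\end{lemma}

\begin{proof}
Write $B_r$ for the closed ball of radius $r$ about $s_0$. By Besicovitch's differentiation theorem \citep[Theorem~2.12]{mattila}, applied to $\lambda$ and to Lebesgue measure, $\sigma$-almost every $s_0$ satisfies
\[
\lim_{r\to0}\frac{\lambda(B_r)}{\sigma(B_r)}=0,\qquad\liminf_{r\to0}\frac{\sigma(B_r)}{r^d}>0 .
\]
Fix such a point at which the hypothesis holds, and put $\phi(t)=\int e^{-t|s-s_0|^2}d\sigma$. The second relation gives $\phi(t)\ge ct^{-d/2}$ for large $t$. The first, integrated against $2tre^{-tr^2}dr$, then gives $\int e^{-t|s-s_0|^2}d\lambda=o(\phi(t))$. For some $M\ge2$ and $c'>0$, the two quadratic bounds and \eqref{eq:growth} give
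\[
\phi(Mt)-O(e^{-c't})\le\int e^{tz\cdot(s-s_0)}d\sigma\le\int e^{tz\cdot(s-s_0)}d\lambda\le o(\phi(t))+O(e^{-c't}).
\]
Thus $\phi(Mt)/\phi(t)\to0$. Along $t=M^j$, the function $\phi$ then decays faster than any power of $t$, contradicting the lower bound.
\end{proof}

\paragraph{Case (iv).}
Changing a sign, take $S=(x,A(x))$, and let $N$ be the graph. For almost every $x_0$, Alexandrov's theorem and the hypothesis show that
\[
\Delta(x)=A(x)-A(x_0)-\nabla A(x_0)\cdot(x-x_0)
\]
lies between two positive multiples of $|x-x_0|^2$ near $x_0$. Let $s_0=S(x_0)$ and $z=(\nabla A(x_0),-1)$. A point $s=(x,y)\in C$ near $s_0$ has $y\ge A(x)$, and
\[
z\cdot(s_0-s)=y-A(x)+\Delta(x),\qquad|s-s_0|=O(|x-x_0|)+O(y-A(x)).
\]
So $s_0$ is round, with a multiple of $z$ as normal, and the upper bound holds on $N$. This proves convex position, and Lemma~\ref{lem:round} applies.

\paragraph{Case (iii).}
Let $q$ be the largest rank of the derivative of $S$, and let $U_0$ be the open set on which it is attained. Since $S$ is analytic and $U$ is connected, $U\setminus U_0$ is null. By the constant rank theorem, $S(U_0)$ is a countable union of smooth $q$-dimensional submanifolds without boundary. Restrict $\sigma$ to one of them, $N$. If $s_0\in N$ is round with normal $z$, then $z\cdot s$ is maximized on $N$ at $s_0$, so Taylor's theorem gives the upper bound in Lemma~\ref{lem:round}. It remains to prove that the set $R$ of round points has full $\mu$-measure.

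First, $\ext C\subseteq\overline R$. This is Straszewicz's farthest point argument. Let $e$ be extreme, let $\varepsilon>0$, and put $K=\{s\in C:|s-e|=\varepsilon\}$. The compact convex hull of $K$ misses $e$, so some closed ball contains $K$ but not $e$. Call its centre $w$. Let $s_0$ be a farthest point from $w$ in $\{s\in C:|s-e|\le\varepsilon\}$. Then $s_0\notin K$, so $|s_0-e|<\varepsilon$. For $s\in C$ near $s_0$, the inequality $|s-w|^2\le|s_0-w|^2$ reads $2(s_0-w)\cdot(s_0-s)\ge|s-s_0|^2$. Hence $s_0$ is round.

Second, $R\subseteq\overline{S(U_0)}$. Indeed, $C$ is the closed convex hull of $S(U_0)$. If $z$ is a normal at $s_0\in R$, there are therefore $s_j\in S(U_0)$ with $z\cdot s_j\to z\cdot s_0$, and roundness forces $s_j\to s_0$.

The sets $S(U_0)$, $C$ and $R$ are definable; for $C$ this uses Carath\'eodory's theorem. We use two facts from \citet[Chapters~4 and~7]{vdd}. A nonempty definable set $Y$ satisfies $\dim(\overline Y\setminus Y)<\dim Y$. Also, $Y$ is a finite union of $C^1$ manifolds, whose largest dimension is $\dim Y$. It follows that
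\[
\dim(\overline R\setminus R)<\dim R\le\dim\overline{S(U_0)}=q .
\]
So $\overline R\setminus R$ has zero $q$-dimensional Hausdorff measure. Near each point of $U_0$, the map $S$ is a submersion onto a $q$-dimensional manifold. Hence the preimage of $\overline R\setminus R$ is null. Convex position now gives $\mu(R)=\mu(\overline R)=1$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

The main work is the following statement, in which $|\cdot|$ denotes area.

\begin{proposition}\label{prop:fan}
Let $D\subset\R^2$ be a closed triangle. There are a continuous, strictly convex $A:D\to[0,\infty)$, a compact set $E\subset D$ with $|E|>0$, and a finite, purely atomic measure $\lambda$ on $D$, such that
\begin{equation}\label{eq:dom}
\int_Ee^{\ell-bA}\,dx\le\int e^{\ell-bA}\,d\lambda\qquad\text{for all affine $\ell$ and all }b\in\R .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a fan on one triangle.}
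Let $T$ be a closed triangle with centroid $y_T$ and barycentric coordinates $\alpha_1,\alpha_2,\alpha_3$, and let $M\ge2$. Divide each side into $M$ equal parts, and join the division points, including the corners, to $y_T$. This cuts $T$ into $3M$ closed triangles, which we call \emph{blades}. Each has area $|T|/(3M)$ and diameter at most $\frac23\diam T$.

On the sector where $\alpha_3$ is smallest, write $t=1-3\alpha_3\in[0,1]$ and $\alpha_1-\alpha_2=t\xi$, with $\xi\in[-1,1]$. A blade $\beta$ in this sector corresponds to a $\xi$-interval of length $2/M$. If $\omega$ is the midpoint of that interval, define the affine function
\[
a_\beta=(2-\omega^2)(1-3\alpha_3)+2\omega(\alpha_1-\alpha_2)=t\{2+\xi^2-(\xi-\omega)^2\}.
\]
Define $a_\beta$ for the other blades by permuting the coordinates, and put $F_T=\max_\beta a_\beta$ on $\R^2$.

We have $F_T=a_\beta$ on $\beta$, and $F_T>a_\beta$ on $T\setminus\beta$. Within one sector this follows from the last display. To compare sectors, note that exchanging $\alpha_1$ and $\alpha_3$ lowers the displayed function by $\{2\omega+3(2-\omega^2)\}(\alpha_1-\alpha_3)$, and the factor in braces is at least $1$. The other comparisons are symmetric.

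The function $F_T$ is convex, nonnegative, positively homogeneous about $y_T$, and at most $3$ on $T$. At the division points of any one side,
\begin{equation}\label{eq:side}
F_T=2-M^{-2}+\xi^2 .
\end{equation}
For $T\subseteq D$ we also use
\[
\chi_T(x)=c_T\int_{|e|=1}\Big(e\cdot x-\max_{x'\in T}e\cdot x'\Big)_+^2\,de ,
\]
with $c_T>0$ chosen so that $\chi_T\le1$ on $D$. This function is convex, zero on $T$, positive off $T$, and strictly convex on every segment disjoint from $T$.

\emph{Step 2: nested triangles.}
For $n\ge0$, set
\[
\kappa_n=\frac{2^{-n}}{12},\qquad
\Lambda_n=\frac1{\kappa_n}\exp\Big\{2n+\frac{2(28+n)}{\kappa_n}\Big\},\qquad
M_n=\Big\lceil\exp\Big\{n+\frac{28\Lambda_{n+1}+n}{\kappa_n}\Big\}\Big\rceil .
\]
Let $\T_0=\{D\}$. Cut each $T\in\T_n$ into blades with $M=M_n$, and use this $M$ in defining $F_T$. Shrink each blade about its own centroid by the factor $1-3\kappa_n$, and call the result the \emph{child} of the blade. The child consists of the points whose barycentric coordinates in the blade are all at least $\kappa_n$. Let $\T_{n+1}$ be the set of all these children.

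The triangles of $\T_n$ are disjoint, with diameters at most $\delta_n=(2/3)^n\diam D$. Let $K_n$ be their union, and put $E=\bigcap_nK_n$. Then $|E|=|D|\prod_n(1-3\kappa_n)^2>0$.

\emph{Step 3: the function $A$.}
We construct numbers $h_n>0$ and continuous convex functions $v_n$ on $D$ with two properties.
\begin{enumerate}
\item[(I)] For each $T\in\T_n$ there is an affine $\ell_T$ such that $v_n\ge\ell_T+h_n(F_T+\chi_T)$ on $D$, with equality on $T$.
\item[(II)] $v_n$ is not affine on any segment disjoint from $K_n$.
\end{enumerate}
Start with $h_0=1$ and $v_0=F_D$. Given $v_n$ and a blade $\beta$ of $T\in\T_n$, put $\ell_\beta=\ell_T+h_na_\beta$. By (I) and Step~1, $v_n=\ell_\beta$ on $\beta$, and $v_n>\ell_\beta$ on $D\setminus\beta$. With $T'$ the child of $\beta$, define
\[
q_\beta=\ell_\beta+h_{n+1}(1+F_{T'}+\chi_{T'}),\qquad v_{n+1}=\max\Big(v_n,\ \max_\beta q_\beta\Big),
\]
where $\beta$ ranges over the blades of all triangles in $\T_n$.

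On $\beta$ we have $F_{T'}\le3/(1-3\kappa_n)\le4$. So $\beta$ has an open neighbourhood in $D$ on which $1+F_{T'}+\chi_{T'}\le7$, and which meets no child other than $T'$. Outside this neighbourhood, $v_n-\ell_\beta$ has a positive minimum. We may therefore take $h_{n+1}$ so small that $q_\beta\le v_n$ there, for every $\beta$. Then
\[
v_n\le v_{n+1}\le v_n+7h_{n+1}\text{ on }D,\qquad v_{n+1}>v_n\text{ on }K_n,
\]
and (I) holds at level $n+1$ with $\ell_{T'}=\ell_\beta+h_{n+1}$.

For (II), suppose that $v_{n+1}$ is affine on a segment disjoint from $K_{n+1}$. On some subsegment it coincides with one $q_\beta$ or with $v_n$. The first is impossible because of the term $\chi_{T'}$. In the second case the subsegment misses $K_n$, which contradicts (II) for $v_n$.

By (II), a segment on which $v_n$ is affine lies in one triangle of $\T_n$. By compactness there is thus $\gamma_n>0$ such that
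\[
\tfrac12\{v_n(x)+v_n(x')\}-v_n\big(\tfrac{x+x'}2\big)\ge\gamma_n\qquad\text{whenever }|x-x'|\ge2\delta_n .
\]
When choosing $h_{n+1}$, we also require that
\begin{equation}\label{eq:h}
14h_{n+1}<\gamma_n,\qquad h_{n+1}\le\kappa_nh_n/M_n^2\le h_n/2 .
\end{equation}
Then $v_n$ converges uniformly to a convex function $A\ge0$, and
\begin{equation}\label{eq:sandwich}
v_n\le A\le v_n+14h_{n+1}.
\end{equation}
By \eqref{eq:h} and \eqref{eq:sandwich}, the midpoint inequality for $A$ is strict whenever $|x-x'|\ge2\delta_n$. Since $\delta_n\to0$, the function $A$ is strictly convex.

\emph{Step 4: the measure $\lambda$.}
For a blade $\beta$ of $T$, let $\delta^{\mathrm{out}}_\beta$ be the sum of the unit point masses at its two vertices other than $y_T$. Define
\[
\lambda=|D|e^{\Lambda_0\max A}\sum_{p\text{ vertex of }D}\delta_p
+\sum_{n\ge0}e^{-n}\sum_{T\in\T_n}\Big(14|T|\,\delta_{y_T}+\sum_{\beta\text{ blade of }T}|\beta|\,\delta^{\mathrm{out}}_\beta\Big).
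\]
Level $n$ has mass at most $16|D|e^{-n}$, so $\lambda$ is finite.

Let $f=\ell-bA$. First suppose that $b\le\Lambda_0$. The function $f+b_+A$ is convex and at least $f$, and its maximum is attained at a vertex $p$ of $D$. So $f\le f(p)+\Lambda_0\max A$ on $D$, and the first term of $\lambda$ gives \eqref{eq:dom}.

Now suppose that $b>\Lambda_0$. Let $n\ge0$ be the least index for which $w:=bh_{n+1}\le\Lambda_{n+1}$. Then $bh_n>\Lambda_n$. Write $\kappa=\kappa_n$ and $M=M_n$, and put
\[
f_n=\ell-bv_n,\qquad G=(14w+n)/\kappa .
\]
By \eqref{eq:sandwich}, $f\le f_n\le f+14w$. Fix $T\in\T_n$. On each of its blades $\beta$, the function $f_n$ is affine. Let $p_\beta$ be an outer vertex of $\beta$ at which $f_n$ is largest, and set $g_\beta=f_n(p_\beta)-f_n(y_T)$. A point $x$ of the child of $\beta$ has barycentric coordinate $1-t$ at $y_T$, where $\kappa\le t\le1-\kappa$. It satisfies
\[
f(x)\le f_n(y_T)+tg_\beta=f_n(p_\beta)-(1-t)g_\beta .
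\]

If $g_\beta>G$, this gives $f(x)\le f(p_\beta)+14w-\kappa G=f(p_\beta)-n$. The integral of $e^f$ over the child is then at most $e^{-n}|\beta|e^{f(p_\beta)}$, which is covered by the term $\delta_\beta^{\mathrm{out}}$ in $\lambda$.

If $g_\beta\le G$, then $tg_\beta\le G-\kappa(G-g_\beta)$, and so
\begin{equation}\label{eq:low}
f(x)\le f(y_T)+14w+G-\kappa(G-g_\beta).
\end{equation}
We count these blades. By \eqref{eq:side}, the values of $f_n$ at the division points of a side are those of a quadratic in $\xi$ with leading coefficient $-bh_n$. The set on which such a quadratic lies in a given interval of length $1/\kappa$ consists of at most two intervals, of total length at most $2(\kappa bh_n)^{-1/2}$. It therefore contains at most $2+M(\kappa bh_n)^{-1/2}$ division points. Each belongs to at most two blades on that side, and there are three sides. So, for each integer $j\ge0$, the blades with $\kappa(G-g_\beta)\in[j,j+1)$ have total area at most
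\[
4|T|\{M^{-1}+(\kappa bh_n)^{-1/2}\}.
\]
Sum \eqref{eq:low} over $j$, using $4\sum_{j\ge0}e^{-j}<7$ and $14w+G\le(28w+n)/\kappa$. The integral of $e^f$ over the children of all blades with $g_\beta\le G$ is at most
\begin{equation}\label{eq:apex}
7|T|\,e^{f(y_T)}\,e^{(28w+n)/\kappa}\,\{M^{-1}+(\kappa bh_n)^{-1/2}\}.
\end{equation}
We have $e^{(28w+n)/\kappa}M^{-1}\le e^{-n}$, by the choice of $M_n$ and because $w\le\Lambda_{n+1}$. The second term obeys the same bound, for one of two reasons.
\begin{itemize}
\item If $w\le1$, then $e^{(28w+n)/\kappa}(\kappa bh_n)^{-1/2}\le e^{(28+n)/\kappa}(\kappa\Lambda_n)^{-1/2}=e^{-n}$.
\item If $w>1$, then $\kappa bh_n>\kappa h_n/h_{n+1}\ge M^2$ by \eqref{eq:h}, so $(\kappa bh_n)^{-1/2}\le M^{-1}$.
\end{itemize}
Thus \eqref{eq:apex} is at most $14|T|e^{-n}e^{f(y_T)}$, which is covered by the term $\delta_{y_T}$ in $\lambda$. The children cover $E$, so summing over $T\in\T_n$ proves \eqref{eq:dom}.
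\end{proof}

\paragraph{Completion of the proof.}
For $k>2$, replace $D$ and $E$ by their products with $[0,1]^{k-2}$, replace $A(x)$ by $A(x)+|x'|^2$, and replace $\lambda$ by its product with Lebesgue measure. The integrals in \eqref{eq:dom} factorize, so \eqref{eq:dom} still holds, and $\lambda$ is still singular. Changing a sign, take $S=(x,A(x))$ and $\theta_0=0$. The set $C$ is the convex hull of the graph. By strict convexity, every point of the graph is extreme, so $S$ is in convex position.

Add to $\lambda$ the Lebesgue measure on $D\setminus E$, divide by the volume of $D$, and take the image under $S$. By \eqref{eq:dom}, the resulting measure has Laplace transform at least $L_\mu$ everywhere. It is not at least $\mu$, because it is singular to $\mu$ on $S(E)$. So $\mu$ is not rigid, and by Theorem~\ref{thm:main}(a) there is no full fission.

Finally, suppose that there is a fission whose span $V$ is neither $\{0\}$ nor $\R^{k+1}$. Let $\Pi$ be the projection onto $V$, and choose $0\ne(v,v_{k+1})\in V^\perp$. By Theorem~\ref{thm:main}(b), $\Pi S(x)$ is an extreme point of $\Pi C$ for almost every $x$. For such $x$, the line through $S(x)$ in direction $(v,v_{k+1})$ misses the interior of $C$, so it lies in a hyperplane supporting $C$ at $S(x)$. If $x$ is interior to $D$, this hyperplane is not vertical, and by strict convexity it supports the graph from below. Hence $\nabla A(x)\cdot v=v_{k+1}$ for almost every $x$. This forces $v\ne0$. But then strict convexity allows at most one such $x$ on each line parallel to $v$, and Fubini's theorem gives a contradiction. \qed

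\subsection{Proof of Proposition~\ref{prop:tune}}

The Laplace transform of $\nu_\tau$ is $\exp\{\tau(L-1)\}$, which equals $1$ wherever $L$ does. Also $\nu_\tau\ge\tau e^{-\tau}\nu$, so $\nu_\tau$ is a full fission. Its output can be realized as $Z_\tau=Z_1+\dots+Z_N$. Here the $Z_i$ are conditionally independent outputs of $\nu$ given $X$, and $N$ is an independent Poisson variable with mean $\tau$.

By Lemma~\ref{lem:basic}, the score of $Z_\tau$ is $\E_\theta[S\mid Z_\tau]-\E_\theta S$. The law of $X$ given $(N,Z_1,\dots,Z_N)$ depends only on $Z_\tau$. Therefore
\[
\I_{Z_\tau}(\theta)=e^{-\tau}\sum_{n\ge0}\frac{\tau^n}{n!}J_n,\qquad J_n=\Var_\theta\big(\E_\theta[S\mid Z_1,\dots,Z_n]\big).
\]
The matrices $J_n$ are nondecreasing, with $J_0=0$. In the notation of Appendix~\ref{sec:ab}, $n^{-1}\sum_{i\le n}Z_i\mathbf 1_G(Z_i)\to\nabla\psi(S)$ almost surely, so the whole sequence determines $S$. Martingale convergence gives $J_n\to\Var_\theta(S)=\I_X(\theta)$. The assertions follow. \qed

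\subsection{Proof of Proposition~\ref{prop:thin}}

The first step is as in \citet[Theorem~3]{generalized}. The likelihood ratio of $(Y_1,Y_2)$ under $\theta$ against $\theta_0$ is proportional to $e^{(\theta-\theta_0)\cdot S(X)}$. By independence, it is also a function of $Y_1$ times a function of $Y_2$. Using two linearly independent values of $\theta-\theta_0$, we get $S(X)=S_1(Y_1)+S_2(Y_2)$ almost surely, for some measurable $S_1,S_2$.

Work under $\theta_0$, and let $(Y_1',Y_2')$ be an independent copy. Almost surely, all four sums formed from $S_1(Y_1)$ or $S_1(Y_1')$ and from $S_2(Y_2)$ or $S_2(Y_2')$ lie on the graph. The graph of a strictly convex or strictly concave function $u$ has at most one chord equal to any given nonzero vector, because $u(x+\delta)-u(x)$ is strictly monotone in $x$ for $\delta\ne0$. So, almost surely, $S_1(Y_1)=S_1(Y_1')$ or $S_2(Y_2)=S_2(Y_2')$.

These two events are independent, so one of them has probability one. If it is the first, then $S_1(Y_1)$ is almost surely constant. Every likelihood ratio is then a function of $Y_2$ alone, and the law of $Y_1$ does not depend on $\theta$. The other case is symmetric. \qed

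\end{document}
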